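# Age-optimal Scheduling over Many Hybrid Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source sends status updates over $K$ heterogeneous channels, which it may use simultaneously. Each channel has its own random delay and loss probability. Transmissions cannot be interrupted, and packets may arrive out of order. We give an efficient polynomial-time approximation scheme for minimizing the average age of information, or any age penalty of polynomial growth. It applies to any number of channels whose mean residual delays are at most a fixed multiple of their mean delays. Its running time is nearly linear in the input size. We also determine the optimal cost, up to a constant factor, by one scalar equation. Finally, we find the critical moment for heavy-tailed delays. A finite moment of order $1+1/(2^K-1)$ suffices for finite average age, and no smaller order does, whereas the zero-wait policy can fail at every order below $1+1/K$.

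**Index Terms:** Age of information, hybrid channels, multi-connectivity, scheduling, approximation schemes.

## 1 Introduction

Remote monitoring and control depend on fresh data. Freshness is measured by the *age of information* $\Delta(t)=t-U_t$, where $U_t$ is the generation time of the newest packet delivered by time $t$ [2], [3].

A device often has several ways to reach its monitor, such as mmWave beams, sub-6GHz carriers and satellite links. Pan, Bedewy, Sun and Shroff [1] found the age-optimal policy for one fast unreliable channel and one slow reliable channel, used one at a time. They left nonlinear age penalties for future work. Their study raises a broader question: how should a source use an arbitrary collection of channels?

Simultaneous use changes the problem. With one packet in flight, each delivery is a natural point at which to restart the analysis. With many packets in flight, the state contains the elapsed time of every transmission, and one delivery can make several other packets obsolete. The resulting Markov decision process has $K+1$ continuous coordinates.

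Our contributions are as follows.

- We construct a policy within a factor $1+\varepsilon$ of the optimum over all causal policies, for any number of lossy channels and for nonlinear penalties. Under a residual-life condition, the construction reduces the system to one linear program whose size does not depend on $K$.
- We give a formula for the optimal cost up to a factor that does not depend on $K$.
- Without the residual-life condition, we identify the moment of the delays needed for finite age. Its excess over $1$ is $1/(2^K-1)$, and a simple rationing rule attains it without knowing the delay laws.

## 2 Related Works

Optimal sampling with one packet in flight is well understood. Sun et al. [4] showed that waiting between updates can reduce the age. Later work treats nonlinear penalties [5] and losses with two-way delay [6]. Choosing among heterogeneous channels, again one packet at a time, is studied in [1], [7], [8].

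Parallel transmission with out-of-order delivery was analyzed in [9]. Bedewy, Sun and Shroff [10] proved that a non-preemptive last-generated, first-served policy is within one mean service time of the optimum. Their result concerns given generation times and identical New-Better-than-Used (NBU) servers. With many channels, this additive gap can be much larger than the optimum itself (Section 5). The closest model to ours is the generate-at-will dual-server system of Akar and Ulukus [11] and Feng et al. [12]. They evaluate particular policies that freeze transmissions. To our knowledge, no $(1+\varepsilon)$ guarantee was known for an arbitrary number of heterogeneous channels.

Heavy tails have been handled by preemption [13], which our model forbids. Extra servers are known to weaken moment conditions for queueing delay [14]. Thresholds that rise as a resource runs out appear in energy harvesting [15].

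We borrow three general ideas: discarding a light band of scales [16], restricting adaptivity to blocks [17], and Poisson approximation of small items [18]. The main additional difficulty is that channels are reused forever, on time scales that can be far shorter or far longer than the age.

## 3 System Model and Problem Formulation

### 3.1 System Models

Time is continuous. The source may *launch* a freshly generated packet on any idle channel at any time. A transmission on channel $k$ lasts a time $Y_k>0$ with distribution function $F_k$ and finite mean $m_k$. It then succeeds with probability $s_k>0$. All durations and success indicators are independent. The source learns the result when the transmission ends, and the channel is then idle. We take $\Delta(0)=0$.

**Definition 1.** A delay $Y$ is *$\kappa$-regular* if $\mathbb E[Y-y\mid Y>y]\le\kappa\,\mathbb E Y$ whenever $y\ge0$ and $\mathbb P(Y>y)>0$.

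Deterministic, exponential, uniform and all other NBU delays are $1$-regular. Every bounded or phase-type delay is $\kappa$-regular for some $\kappa$. We put no restriction on the means $m_k$ or the probabilities $s_k$.

### 3.2 Problem Formulations

The penalty $f$ is nondecreasing and positive on $(0,\infty)$. For some integer $\beta\ge1$, it satisfies
$$f(\lambda u)\le\lambda^\beta f(u),\qquad\lambda\ge1. \tag{1}$$
This includes the age itself, its powers, and nonnegative concave penalties. We minimize over all causal, possibly randomized, policies:
$$J_f^*=\inf_\pi J_f(\pi),\qquad J_f(\pi)=\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T f(\Delta_\pi(t))\,dt. \tag{2}$$

In the *zero-wait* policy, every channel transmits back to back, starting from an independent stationary phase.

## 4 Main Results

### 4.1 Near-optimal Scheduling Policy

**Theorem 1.** *Suppose that all delays are $\kappa$-regular and that (1) holds. For every $\varepsilon>0$, one can construct a policy $\pi$ with*
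$$J_f(\pi)\le(1+\varepsilon)J_f^*.$$
*If the delay laws are tables with $N$ entries in total, the construction takes an expected*
$$C(\kappa,\beta,\varepsilon)\,N+O\big(N\log(2K/\min_k s_k)\big)$$
*arithmetic operations. Evaluations of $f$ and $\exp$ count as single operations.*

*Proof.* See Section 7.2. ∎

The performance guarantee does not require finite support.

#### 4.1.1 Insights Behind the Policy

The policy treats channels in four ways. Very fast channels transmit almost continuously. A bounded number of influential channels are scheduled individually. Channels that rarely deliver in time are pooled and treated as a fluid. Very slow channels are also pooled, and are constrained only through their average rate of use. A linear program chooses a decision tree that coordinates these groups.

### 4.2 The Optimal Age up to a Constant

For a set $\Gamma$ of channels, define
$$\Lambda_\Gamma(y)=\sum_{k\in\Gamma}\frac{s_kF_k(y)}{m_k}.$$
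This is the largest rate at which $\Gamma$ can deliver packets with delay at most $y$. Write $\Lambda$ when $\Gamma$ contains all channels. Choose $x$ such that
$$x\Lambda(x)\le\tfrac12<2x\Lambda(2x). \tag{3}$$

**Theorem 2.** *Under the assumptions of Theorem 1,*
$$\tfrac12f(x)\le J_f^*\le J_f(\text{zero-wait})\le C(\kappa,\beta)f(x).$$

*Proof.* See Section 7.1. ∎

### 4.3 Scheduling Policy for Heavy-tailed Channels

We now drop regularity and take $f(u)=u$. Put
$$\sigma=\frac1{2^K-1},\qquad e_n=(2^n-1)\sigma .$$
Let $E_1\ge\dots\ge E_b$ be the elapsed times of the packets in flight. The *rationing policy* launches its first packet at time $0$. It launches again, on any idle channel, as soon as $b<K$ and the time since the previous launch is at least
$$\max\{1,\ E_1^{e_1},\dots,E_b^{e_b}\}. \tag{4}$$

**Theorem 3.**

*(a) If $\mathbb E Y_k^{1+\sigma}<\infty$ for every $k$, then the rationing policy has finite average age.*

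*(b) Suppose that every channel has $s_k=1$ and $\mathbb P(Y_k>y)=y^{-\alpha}$ for $y\ge1$, where $\alpha>1$. If $\alpha<1+\sigma$, every policy has infinite average age. If $\alpha\le1+1/K$, the zero-wait policy has infinite average age.*

*Proof.* See Section 7.3. ∎

For $K=1$, part (a) is the familiar second-moment condition. For $K\ge2$, waiting can make an infinite age finite. Thus Theorem 2 fails without a tail condition.

## 5 Numerical Examples

These examples follow from the theorems and involve no simulation.

For reliable exponential channels with rates $\mu_k$, condition (3) gives $x\asymp(\sum_k\mu_k^2)^{-1/2}$. With $K$ unit-rate channels, the optimal age is of order $K^{-1/2}$. An additive error of one mean delay is therefore of order $\sqrt K$ times the optimum.

The tail indices in Theorem 3 are:

| $K$ | 1 | 2 | 3 | 4 | 10 |
|---|---|---|---|---|---|
| Zero-wait fails up to | 2 | 1.5 | 1.333 | 1.25 | 1.1 |
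| Rationing succeeds above | 2 | 1.333 | 1.143 | 1.067 | 1.001 |

## 6 Conclusion

The optimal age over any number of regular parallel channels can be approached arbitrarily closely in nearly linear time. For heavy tails, each added channel roughly halves the excess moment needed for finite age.

The constant $C(\kappa,\beta,\varepsilon)$ in our proof is extremely large, so Theorem 1 is a complexity result rather than a practical algorithm. Our channels are also independent from packet to packet. Combining simultaneous use with the Gilbert–Elliott memory of [1] remains open.

## 7 Appendices: Proofs of Main Results

### 7.1 Preliminaries and Proof of Theorem 2

Positive constants $c,C$ may change from line to line. In Sections 7.1 and 7.2, and the appendices supporting them, they depend only on $\kappa$, $\beta$ and parameters fixed in earlier steps. The *rate* of a family of events is its long-run expected number per unit time.

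A $\kappa$-regular delay $Y$ with mean $m$ has three properties.

- **(R1)** Given any elapsed time, the residual time exceeds $2j\kappa m$ with probability at most $2^{-j}$. This follows by applying Markov's inequality $j$ times.
- **(R2)** $\mathbb P(Y>m/2)\ge1/(2\kappa)$, because $m\le m/2+\kappa m\,\mathbb P(Y>m/2)$.
- **(R3)** Given the past, the expected number of launches in an interval of length $t$ is at most $t/m+\kappa$. This follows from Wald's identity, since the mean overshoot is at most $\kappa m$.

We find $x$ in (3) by doubling from $\min_k m_k/(2K)$. This takes $O(\log(2K/\min_k s_k))$ steps, since $y\Lambda(y)\ge1$ at $y=2m_k/s_k$. Rescale so that $x=1$ and $f(1)=1$. Then
$$\Lambda(1)\le\tfrac12,\qquad\Lambda(2)>\tfrac14,\qquad s_k/m_k\le2 .$$
The last bound is trivial if $m_k\ge1/2$. Otherwise it follows from $F_k(1)\ge1/2$.

A packet keeps the age at most $y$ for at most $y$ time units, and only if its delay is at most $y$. By (R3), under any policy,
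$$\text{the fraction of time with }\Delta\le y\text{ is at most }y/2,\qquad y\le1. \tag{5}$$

**Lemma 1.** *If the channels in $\Gamma$ use zero-wait, the age they produce satisfies $\mathbb P(\Delta_\Gamma(t)>y+z)\le e^{-c\Lambda_\Gamma(y)z}$ for all $t,y,z\ge0$.*

*Proof.* See Appendix A. ∎

Equation (5) gives $J_f^*\ge1/2$. Lemma 1 with $y=2$, together with (1), bounds the zero-wait cost by $C$. This proves Theorem 2.

### 7.2 Proof of Theorem 1

We will often run a policy inside a simulation. A launch is *fictitious* if the source draws its outcome itself and sends nothing. Making launches fictitious leaves the law of the simulated run unchanged, but loses the packets concerned.

**Step 1: Truncating the penalty.**

**Lemma 2.** *For $\varepsilon<1/2$, we can compute $L\ge1$ and $B$, bounded in terms of $\kappa,\beta,\varepsilon$, such that $\Lambda(L)\le B$ and the following holds. Let*
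$$g(u)=f(\min\{\max\{u,\varepsilon\},L\}).$$
*Every policy $\pi$ can be converted into a policy $\pi'$ with $J_f(\pi')\le(1+C\varepsilon)J_g(\pi)+C\varepsilon$, where $C=C(\kappa,\beta)$.*

*Proof.* See Appendix B. ∎

By (5), $J_g^*\le J_f^*+\varepsilon$. By (1), $g$ is Lipschitz with constant $\beta f(L)/\varepsilon$.

Call a packet *useful* if it succeeds with delay less than $L$. Other packets do not affect $g(\Delta)$. Losing all packets generated at one instant adds at most $Lf(L)$ to the total cost. It therefore suffices to bound the rate of instants at which useful packets are lost.

**Step 2: A slotted system.**

Fix a small $\delta$ with $1/\delta$ an integer. Put $w_k=s_k\mathbb P(Y_k<L)/m_k$. The measure
$$\nu(I)=\sum_k\Big(w_k\mathbf 1\{m_k\in I\}+\frac{s_k}{m_k}\mathbb P(Y_k\in I)+w_k\mathbb P(Y_k\in I)\Big)$$
has mass at most $3B$ on $(0,L)$. By testing $\lceil3B/\delta\rceil$ disjoint bands, we find $\eta=L/\ell\le\delta^5$, with $\ell$ a bounded integer, such that
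$$\nu\big([\eta^3,2\eta/\delta)\big)\le\delta. \tag{6}$$
Discard channels whose means lie in this band. Call channel $k$ *fast* if $m_k<\eta^3$, and *ordinary* if $m_k\ge2\eta/\delta$.

For a fast channel, put $n_k=\lceil(1+\delta)\eta/m_k\rceil$. Since $s_k/m_k\le2w_k$ for these channels,
$$\sum_{\text{fast}}s_kn_k\le4B\eta. \tag{7}$$
For an ordinary channel, put
$$b_k=s_k\mathbb P(Y_k<\eta^3),\qquad c_k=\mathbb P(\eta^3\le Y_k<\eta/\delta),\qquad d_k=\mathbb P(Y_k\ge\eta/\delta).$$
By (R2), $d_k\ge1/(2\kappa)$.

The *slotted system* operates at instants spaced $\eta$ apart.

- At each instant, completions are reported first. Independently, a *free update* of age zero arrives with probability $1-\prod_{\text{fast}}(1-s_k)^{n_k}$.
- There follow $R=2\lceil1/(\delta^2\eta)\rceil$ rounds, which take no time. In each round the source may launch on any idle ordinary channels.
- With probability $b_k/(b_k+c_k+d_k)$, a launch on $k$ is an *immediate delivery*. It has duration $0$ and is reported at the end of the round.
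- Otherwise it lasts $\lfloor Y_k/\eta\rfloor$ slots, with $Y_k$ conditioned on $Y_k\ge\eta/\delta$, and succeeds with probability $s_k$.

The cost is the average of $g(\Delta)$ measured after the rounds of each instant. Denote its optimum by $J^*_{\rm slot}$.

Let $\hat m_k$ be the mean duration in slots. Define the *mass* $a_k$ of a launch as the probability that it succeeds in fewer than $\ell$ slots. Put $\rho_k=a_k/\hat m_k$. The definitions give $a_k\le2\kappa w_km_k$ and $\hat m_k\asymp m_k/\eta$, so
$$\rho_k\le C\eta w_k,\qquad\sum_k\rho_k\le C\eta. \tag{8}$$
Mean residual durations are at most $C\hat m_k$. As in (R3), it follows that
$$\mathbb E[\text{launches on }k\text{ during }n\text{ instants}\mid\text{past}]\le n/\hat m_k+C. \tag{9}$$

**Lemma 3.** *We have $J^*_{\rm slot}\le J_g^*+C\delta$. Every slotted policy can be implemented in the original system at an additional cost of at most $C\delta$.*

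*Proof.* See Appendix C. ∎

**Step 3: A problem of bounded size.**

From now on, time is measured in slots, and constants may depend on $\delta$. Fix a small $\zeta$. For a positive integer $\mu$, put
$$W_0=\lceil\mu^2/\zeta\rceil,\qquad W=\lceil W_0/\zeta\rceil,\qquad M=W/\zeta .$$
Then choose $\xi$ small, $\gamma$ small, $G$ large and $\mu^+$ large, in that order. Each is chosen in terms of all preceding parameters, to satisfy the estimates in Appendices D–F.

Iterating $\mu\mapsto\mu^+$ at most $C/\zeta$ times gives a value of $\mu$ with
$$\sum_{k:\ \mu<\hat m_k\le\mu^+}\rho_k\le\zeta .$$
Discard these channels and those with $a_k=0$. A remaining channel is *medium* if $\hat m_k\le\mu$, and *slow* otherwise. It is *weak* if $a_k\le\gamma$, and *strong* otherwise.

*Individual channels* are the medium strong ones. By (8), there are at most $C\mu/\gamma$ of them.

*Weak pools* are formed separately for medium and slow channels. Group channels by cells of side $\xi$ for the vectors
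$$\phi_k(j)=\frac{\mathbb P(\text{success, duration }j)}{a_k}\quad(0\le j<\ell),\qquad\psi_k(j)=\mathbb P(\text{duration}>j)\quad(0\le j\le W).$$
For pool $\theta$, let $\phi_\theta$ be the vector of one representative, and let $\psi_\theta=\min_{k\in\theta}\psi_k$ pointwise. Let $\Theta$ be the number of possible weak pools, and put $\xi'=\xi/\Theta$. The number $\Theta$ does not depend on $\gamma$, so we may take $\gamma\le\xi'$.

*Strong pools* contain the slow strong channels. The *truncated outcome* of a launch is its duration and result if the duration is below $\ell$, and "long" otherwise. Group channels by cells of side $\xi\gamma$ for the law of this outcome. Redefine the mass of each member to be that of a representative. This changes $a_k$ and $\rho_k$ by at most a factor of two.

For each pool, put $A_\theta=\sum_{k\in\theta}a_k$ and $\rho_\theta=\sum_{k\in\theta}\rho_k$.

The **block problem** lasts $W$ instants. Let $i_r$ be the instant of round $r$. Free updates and individual channels behave as in the slotted system, with all channels initially idle. In each round, a strategy may also do the following.

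- It may launch packets from strong pools. Each has an independent truncated outcome with the representative's law, revealed when it occurs.
- It may spend mass $v_\theta(r)\in\{0,\xi',2\xi',\dots\}$ from each weak pool. For each $0\le j<\ell$, independently, a packet generated in round $r$ is delivered $j$ slots later with probability
$$1-\exp\Big(-\sum_\theta v_\theta(r)\phi_\theta(j)\Big). \tag{10}$$

The strategy observes these events, which we call the *signals*. Let $V_\theta$ be the total mass taken from pool $\theta$. The constraints are
$$\sum_\theta V_\theta\le M, \tag{11}$$
$$v_\theta(r)+\sum_{r'<r}v_\theta(r')\psi_\theta(i_r-i_{r'})\le A_\theta+\xi'\quad\text{for every medium pool and round}, \tag{12}$$
$$\sum_{\theta\text{ slow}}(\mathbb EV_\theta-W\rho_\theta)^+\le3\zeta W. \tag{13}$$
Constraints (11) and (12) must hold along every sequence of signals.

The objective is the expected sum of $g(\Delta)$ over the block, counting only updates generated within it. Before the first such delivery, the cost is $f(L)$. Call the optimal value $J_{\rm block}$.

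The number of deterministic strategies is bounded in terms of the parameters. Optimizing over their mixtures is a linear program of bounded size.

To compare the two systems, consider one block of a slotted policy, with fictitious launches allowed. Its signals are defined in the same way. In particular, its weak signal $(r,j)$ records whether some weak packet launched in round $r$ is delivered with duration $j$.

**Lemma 4.** *Suppose that the individual channels start idle and that the policy launches pooled mass at most $2M$. Suppose also that in each round it declares numbers $v_\theta(r)$ within $\xi'$ of the weak masses it launches. Replace the conditional laws of the signals by those of the block problem. Keep the conditional law of all other feedback given the signals and the past. Then the law of the block changes by at most $\zeta^2$ in total variation.*

After a signal that originally had probability zero, the other feedback may be chosen arbitrarily.

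*Proof.* See Appendix D. ∎

**Lemma 5.** *We have $J_{\rm block}\le W(J^*_{\rm slot}+C\zeta)$.*

*Proof.* See Appendix E. ∎

**Lemma 6.** *An optimal block strategy yields a slotted policy of cost at most $J_{\rm block}/W+C\zeta$.*

*Proof.* See Appendix F. ∎

Solve the block problem and apply Lemmas 6, 3 and 2, in that order. Choose $\delta$ small in terms of $\varepsilon$, and then $\zeta$ small in terms of $\delta$. By Lemmas 3 and 5, the resulting cost is at most
$$(1+C\varepsilon)(J_f^*+2\varepsilon)+C\varepsilon,\qquad C=C(\kappa,\beta).$$
Since $J_f^*\ge1/2$, rescaling $\varepsilon$ proves the guarantee.

After $x$ has been found, the construction makes a bounded expected number of passes over the input and solves one linear program of bounded size. This proves the running-time claim. ∎

### 7.3 Proof of Theorem 3

**Part (a).** Let $G_i$ be the time between launches $i$ and $i+1$, and let $Y^{(i)}$ be the duration of packet $i$. Generating durations by quantiles, we can arrange that $Y^{(i)}\le\bar Y_i$. Here the $\bar Y_i\ge1$ are i.i.d. and $\mathbb E\bar Y^{1+\sigma}<\infty$.

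Suppose that $G_i>1$. Just before launch $i+1$, either (4) was not yet met or all channels were busy. Since $e_K=1$, in both cases there are $n\le K$ packets $i_1<\dots<i_n\le i$, still in flight, with
$$G_i\le\big(\min_j\bar Y_{i_j}\big)^{e_n}.$$
Because $\sum_{j\le n}2^j\sigma=2e_n$, this gives
$$G_i^2\le\prod_{j\le n}\bar Y_{i_j}^{2^j\sigma}. \tag{14}$$

Fix $j<K$, and consider any launch after $i_j$ and no later than $i$. Packets $i_1,\dots,i_j$ are then in flight. If $u$ is the elapsed time of packet $i_j$, rule (4) makes the preceding gap at least $u^{e_j}$. By concavity, $u^{1-e_j}$ increased by at least $1-e_j\ge1/2$ during that gap. Hence
$$i-i_j\le2\bar Y_{i_j}^{1-e_j}. \tag{15}$$
For $j=K$ this holds as well, since then $i_K=i$.

Sum (14) over all tuples satisfying (15). Independence and the identity $2^j\sigma-e_j=\sigma$ give
$$\sup_i\mathbb EG_i^2\le1+\sum_{n=1}^K\big(3\,\mathbb E\bar Y^{1+\sigma}\big)^n<\infty .$$

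Generate successes from independent uniform variables. Call a packet *lucky* if its variable is at most $\min_ks_k$. Luck is independent of all gaps. Among any $K+1$ lucky packets already launched, at least one has been delivered.

Let $N_i$ be the number of launches needed, counting backward from $i$, to include $K+1$ lucky packets or to reach time $0$. Then $\mathbb EN_i\le(K+1)/\min_ks_k$. The area under the age during gap $i$ is at most $G_i\sum_{d<N_i}G_{i-d}$. By Cauchy–Schwarz, its expectation is bounded uniformly in $i$. At most $T+1$ gaps meet $[0,T]$, so the average age is finite.

**Part (b).** Let $D_b(S)$ be the minimum of $\mathbb E\int_0^S\Delta(t)\,dt$ with $b$ initially idle channels. Put
$$\tau_b=1-\alpha+\alpha2^{-b},\qquad\text{so that}\qquad2\tau_{b+1}=1+\tau_b-\alpha .$$
If $\alpha<1+\sigma$, then $0<\tau_b\le1$ for $b\le K$. We show by induction that $D_b(S)\ge c_bS^{1+\tau_b}$ for $S\ge2^b$, with $c_b>0$. For $b=0$, we have $D_0(S)=S^2/2$.

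With $b+1$ channels, let $n=\lceil S^{1-\tau_{b+1}}\rceil$. If there are fewer than $n$ launches in $[0,S/2]$, the area under the age is at least $S^2/(8n)$. If this has probability at least $1/2$, the claim follows.

Otherwise, let $A$ be the event that one of the first $n$ launches occurs by time $S/2$ and lasts longer than $S$. Summing over the first such launch gives
$$\mathbb P(A)\ge nS^{-\alpha}\big(\tfrac12-\mathbb P(A)\big).$$
Since $nS^{-\alpha}\le2$, we get $\mathbb P(A)\ge nS^{-\alpha}/6$. On $A$, at most $b$ channels can launch during $[S/2,S]$. The conditional expected area over that interval is thus at least $D_b(S/2)$. The total is at least a constant times
$$S^{1-\tau_{b+1}-\alpha}\,S^{1+\tau_b}=S^{1+\tau_{b+1}}.$$
This completes the induction, and $D_K(S)/S\to\infty$.

Under zero-wait, each channel independently has no launch in a given interval of length $y\ge1$ with probability at least $cy^{1-\alpha}$. Thus $\mathbb P(\Delta(t)>y)\ge c^Ky^{-K(\alpha-1)}$ for $t>y$. This is not integrable when $\alpha\le1+1/K$. ∎

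## Appendix A: Proof of Lemma 1

Call a launch *good* if it succeeds with delay at most $y$. On channel $k$, this has probability $a=s_kF_k(y)$. Put $\lambda=a/m_k$.

Let $Q(z)$ be the probability of no good launch in a given interval of length $z$. Good launches form a stationary renewal process, so $Q$ is convex and $Q(0)=1$.

Take $n=\lfloor z/(Cm_k)\rfloor$. If there is no good launch, then either $n$ consecutive launches are bad, or one residual time and $n$ durations sum to more than $z$. By (R1) and a Chernoff bound,
$$Q(z)\le(1-a)^n+Ce^{-cz/m_k}\le Ce^{-c\lambda z}.$$
For $z\ge C'/\lambda$, the prefactor can be absorbed by reducing $c$. Convexity extends the bound $Q(z)\le e^{-c\lambda z}$ to smaller $z$, after reducing $c$ once more.

A good launch in $[t-y-z,t-y]$ implies $\Delta_\Gamma(t)\le y+z$. Multiplying over the independent channels proves the lemma. ∎

## Appendix B: Proof of Lemma 2

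Let $q\le\varepsilon$ be small, with $1/q$ an integer. Call the system *diffuse* if $s_k/m_k\le q^2/2$ for every $k$. In that case put $\bar L=q^{-2}$. Otherwise let $\bar L$ be a much larger integer, chosen in Case 3. Put
$$h=1/\lceil\bar L^\beta/\varepsilon\rceil,\qquad B=16/h^2 .$$

In Cases 1 and 2, a random set $\Gamma$ of channels runs zero-wait. We simulate $\pi$ and make its launches on $\Gamma$ fictitious. If $\Delta'$ is the age produced by its real packets, then
$$f(\Delta)\le g(\Delta')+\big(f(\Delta_\Gamma)-f(L)\big)^+. \tag{16}$$
The set $\Gamma$ is independent of the simulated run. We redraw it until a specified event of probability at least $1/2$ holds. This at most doubles the expectation of $g(\Delta')-g(\Delta_\pi)\ge0$.

**Case 1: $\Lambda(\bar L)>B$.** Let $L$ be the largest multiple of $h$ with $\Lambda(L)\le B$. Then $1\le L<\bar L$.

Include each channel in $\Gamma$ with probability $h$. The sum $\Lambda_\Gamma(L+h)$ has mean at least $16/h$, and its terms are at most $2$. By Chebyshev's inequality, it exceeds $1/h$ with probability at least $1/2$. Lemma 1 and (1) then bound the mean of the last term of (16) by $Chf(L)\le C\varepsilon$.

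The freshest simulated packet lies on $\Gamma$ with probability at most $2h$. This adds at most $2hf(L)\le2\varepsilon$.

**Case 2: $\Lambda(\bar L)\le B$ and the system is diffuse.** Take $L=q^{-2}$, and include each channel in $\Gamma$ with probability $q$. By Chebyshev's inequality, $\Lambda_\Gamma(2)\ge q/8$ with probability at least $1/2$. By Lemma 1, the mean of the last term of (16) tends to zero with $q$.

Let $\Delta_n(t)$ be the age of the $n$th freshest packet delivered in the simulation. If $\Delta_\pi(t-iy)\le y$ for $0\le i<n$, then $\Delta_n(t)\le ny$. So the fraction of time with $\Delta_n>ny$ is at most $n$ times the fraction with $\Delta_\pi>y$. Since $g$ satisfies (1), the average of $g(\Delta_n)$ is at most $n^{\beta+1}J_g(\pi)$. Moreover,
$$g(\Delta')-g(\Delta_\pi)\le g(\Delta_n)\mathbf 1\{\text{freshest on }\Gamma\}+f(L)\mathbf 1\{\Delta_n<L,\ n\text{ freshest all on }\Gamma\}.$$

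Take $n=(2\beta+1)n'$. If the $n$ freshest packets use at least $2\beta+1$ channels, they all lie on $\Gamma$ with probability at most $q^{2\beta+1}$. Otherwise, when $\Delta_n<L$, one channel has produced $n'$ useful packets within the last $L$ time units.

The total transmission time between successes on channel $k$ has mean $m_k/s_k\ge2L$. By (R1), its second moment is at most $C$ times its squared mean. By the Paley–Zygmund inequality, it exceeds $L$ with probability at least $c$. The fraction of time in the second situation is therefore at most $LB(1-c)^{n'-1}$.

Both $L$ and $B$ are at most $q^{-C}$. With $n'=\lceil C'\log(1/q)\rceil$, the added cost is at most
$$2\big(qn^{\beta+1}J_g(\pi)+q^{2\beta+1}f(L)+q\big).$$
Since $f(L)\le q^{-2\beta}$, this is at most $\varepsilon(J_g(\pi)+1)$ for small $q$.

**Case 3: $\Lambda(\bar L)\le B$ and some channel $k$ has $m_k/s_k<2q^{-2}$.** Take $L=\bar L$. Run $\pi$, and pause its clock whenever the true age reaches $L$. During a pause, wait until $k$ is idle. Then transmit on $k$ until a packet succeeds with delay at most $L/2$. Ordinary completions are reported to $\pi$ when its own clock reaches them.

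For $L\ge4m_k$, the tail estimate in Appendix A bounds every conditional moment of the pause length $D$ independently of $L$. The cost incurred within the pause is at most $f(L)D(1+D/L)^\beta$.

Outside pauses, the true age is at most $L$. It exceeds the simulated age by at most the total length of the pauses since the freshest simulated packet was generated. By (1),
$$g(u+D)-g(u)\le f(L)\min\{1,\beta D/u\},$$
and the left side vanishes for $u\ge L$. A pause matters $v$ simulated time units later only if $u\ge v$. Its total later effect is therefore at most
$$f(L)\int_0^L\min\{1,\beta D/v\}\,dv\le2f(L)\sqrt{\beta DL}.$$

Each pause is preceded by its own unpaused interval of length $L/2$ on which the age is at least $L/2$. That interval costs at least $2^{-\beta-1}Lf(L)$. For large $L$, each of the two expected costs of a pause is at most $\varepsilon$ times this amount.

Let $I$ be the expected unpaused cost up to time $T$. Then $I\le\mathbb E\int_0^Tg(\Delta_\pi)\,dt+\varepsilon I$, and the total cost is at most $(1+\varepsilon)I$. The lemma follows. ∎

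## Appendix C: Proof of Lemma 3

### C.1 From the original system to the slotted system

First allow unlimited rounds. Given $\pi$, simulate its behavior on $[i\eta,(i+1)\eta)$ at instant $i+1$. Launches on discarded channels are fictitious. By (6), they lose useful packets at rate at most $\delta$.

*Fast channels.* Draw the durations internally. Draw the success indicators of the first $n_k$ launches in the slot, jointly for all fast $k$, conditioned so that at least one is a success exactly when the free update arrives. That update is at least as fresh as all of these packets.

By Chebyshev's inequality, more than $n_k$ launches occur with probability at most $Cm_k/(\delta^2\eta)\le C\delta$. By (R3), the expected number of excess launches is at most $C\delta\eta/m_k$. Their successes have total rate at most $C\delta$.

*Ordinary channels.* When $\pi$ launches on $k$, make a slotted launch with probability
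$$\frac{d_k(b_k+c_k+d_k)}{c_k+d_k}\le1.$$
This accounts for all outcomes with $Y_k\ge\eta/\delta$. It also accounts for successes with $Y_k<\eta^3$, up to a remaining probability $b_kc_k/(c_k+d_k)$. Otherwise draw a fictitious outcome from the remaining part of the law. The rate of lost useful packets is at most
$$\sum_k\frac{s_kc_k+2\kappa b_kc_k}{m_k}\le C\delta,$$
by (6) and $b_k/m_k\le w_k$.

When a slotted duration $j$ is reported, draw the exact $Y_k$ conditionally on it. A simulated packet launched in slot $i$ cannot end before slot $i+j$. That slot is simulated at instant $i+j+1$, exactly when the slotted packet ends. So the simulation is causal and the channel is free when needed. Apart from lost packets, the age increases by at most $\eta$.

*Limiting the rounds.* Call the resulting policy $\tilde\pi$. After an immediate delivery, its other launches at that instant can be made fictitious at no cost. Given its internal randomness, its real launches at an instant then follow a list of distinct channels, stopping at the first immediate delivery.

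Cut the list greedily into batches, each consisting of one channel or having mass at most $\delta\eta$. Any two consecutive batches have total mass above $\delta\eta$. Launch one batch per round. Stop after a batch containing an immediate delivery, or after $R$ rounds, and make the remaining launches of $\tilde\pi$ fictitious.

If the round limit is reached without an immediate delivery, $\tilde\pi$ has launched mass at least $1/\delta$ at this instant. By (8) and (9), such instants have rate at most $C\delta$.

The last batch may contain *surplus* packets that come after its first immediate delivery. Their total mass is at most $\delta\eta$. Ignore their outcomes in the simulation. While a channel carries a surplus packet, make the launches of $\tilde\pi$ on it fictitious.

The surplus duration is independent of the simulated run. By (9), it overlaps at most $C$ such launches in expectation, each useful with probability $a_k$. The resulting loss rate is at most $C\delta$. Thus $J^*_{\rm slot}\le J_g^*+C\delta$.

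### C.2 From the slotted system to the original system

Use real slots of length $(1+5\delta)\eta$.

In each slot, let fast channel $k$ finish any ongoing transmission and then attempt $n_k$ packets back to back. Draw fictitious results for those not completed within the slot. Report a free update at the next instant if any result, on any fast channel, is a success.

By (R1) and Chebyshev's inequality, a channel fails to finish with probability at most $C\delta$. Durations are independent of results, so (7) bounds the loss rate by $C\delta$.

Give each round length $\eta^3/\delta$. All $R$ rounds fit in the first $\delta\eta$ time units of the slot. To launch on an ordinary channel, transmit and retry after every failure shorter than $\eta^3$, making at most $1/\delta$ attempts. Report the outcome as follows.

- A success shorter than $\eta^3$ is an immediate delivery.
- A duration $Y\ge\eta/\delta$ is reported as $j=\lfloor Y/\eta\rfloor$, with its true result.
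- A duration in $[\eta^3,\eta/\delta)$ is replaced by a fictitious outcome of positive slotted duration.
- If all attempts fail quickly, the whole outcome is fictitious.

The reported law is exactly the slotted law. A positive duration satisfies $j\ge1/\delta$, so
$$\delta\eta+(j+1)\eta\le j(1+5\delta)\eta .$$
Hence every real transmission ends before its report is due.

By (R2), the last case has probability at most $C\delta$. Each launch therefore loses a useful packet with probability at most $C(\delta+c_k)a_k$. By (6), (8) and (9), the total loss rate is at most $C\delta$.

Apart from these losses and the first $\delta\eta$ time units of each slot, the real age is at most $1+5\delta$ times the slotted age, plus $C\eta$. Since $g$ is bounded, Lipschitz and constant beyond $L$, the added cost is at most $C\delta$. ∎

## Appendix D: Proof of Lemma 4

The total variation distance between two sequentially generated histories is at most the sum of the expected distances between their one-step conditional laws. The expectations may be taken under the original law. Within a step, different signals concern different packets and are conditionally independent. We can therefore bound each signal separately.

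Free updates and individual channels contribute nothing.

For a strong pooled packet, the two laws of the truncated outcome differ by at most $C\xi\gamma$ in $\ell^1$. At any step, the probability that the packet is still pending, times the distance between the two conditional laws, is also at most $C\xi\gamma$. There are at most $\ell$ steps per packet and $2M/\gamma$ packets. Their contribution is at most $CM\xi$.

Now fix a weak signal $(r,j)$. For each packet $i$ launched in round $r$ and still pending, let $h_i$ be its conditional probability of delivery at this step. Then $h_i\le a_i\le\gamma$. This is immediate for $j=0$. For $j\ge1$, independence of success and positive duration gives
$$h_i\le s_i\,\mathbb P(\text{duration}<\ell\mid\text{duration}\ge1)\le a_i .$$

Let $H=\sum_ih_i$. The probability of no delivery is $\prod_i(1-h_i)$, which differs from $e^{-H}$ by at most $\sum_ih_i^2\le2\gamma M$.

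Given the launches of round $r$, the packets are pending independently. Thus $H$ has mean $\sum_ia_i\phi_i(j)$, summed over all weak packets of that round, and variance at most $2\gamma M$. This mean is within $2M\xi+\Theta\xi'$ of the exponent in (10). The expected distance for this signal is at most
$$2\gamma M+\sqrt{2\gamma M}+2M\xi+\xi .$$
There are at most $WR\ell$ weak signals. Taking $\xi$ and then $\gamma$ small makes the total at most $\zeta^2$. ∎

## Appendix E: Proof of Lemma 5

Take a slotted policy of cost at most $J^*_{\rm slot}+\zeta$. Make its launches on discarded channels fictitious, at a cost of $C\zeta$.

Choose one of its first $n$ blocks uniformly, with $n$ large, and simulate everything before that block internally. Ignoring earlier packets costs at most $\ell f(L)\le C\zeta W$. By (9), the expected mass launched from pool $\theta$ is at most $W\rho_\theta+o(1)$ as $n\to\infty$.

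Declare $v_\theta(r)$ by rounding each launched weak mass down to a multiple of $\xi'$. Stop launching just before a round in which the actual pooled mass would exceed $M$, or the declarations would violate (12). By (8) and Markov's inequality, the first cause has probability at most $C\zeta$.

For the second cause, fix $\theta$ and $r$. Sum over the packets $i$ launched from $\theta$ in earlier rounds $r_i$, up to the stop:
$$X_{\theta,r}=\sum_ia_i\Big(\mathbf 1\{\text{duration}_i>i_r-i_{r_i}\}-\psi_i(i_r-i_{r_i})\Big). \tag{17}$$
Revealing each duration at its launch makes this a martingale sum. Hence $\mathbb EX_{\theta,r}^2\le\gamma M$.

The busy mass plus the newly launched mass cannot exceed $A_\theta$. So the left side of (12) is at most $A_\theta-X_{\theta,r}$. Some violation occurs with probability at most $WR\Theta\gamma M/\xi'^2$, which is at most $\zeta$ for small $\gamma$.

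The stopped policy thus has block cost at most $W(J^*_{\rm slot}+C\zeta)$. Apply Lemma 4, generating all feedback other than the signals internally. This produces a randomized strategy for the block problem that satisfies (11) and (12).

Its cost changes by at most $C\zeta^2W$. The quantities $\mathbb EV_\theta$ change by at most $2M\zeta^2=2\zeta W$ in total. So (13) holds for large $n$. ∎

## Appendix F: Proof of Lemma 6

Run independent copies of the optimal mixture in successive blocks, each followed by $W_0$ idle instants.

To spend weak mass $v$, take available channels from the pool one at a time until their mass reaches $v$. The overshoot is at most $\gamma$. Whenever a pool has no available channel, use fictitious copies of its representative. A medium channel that is still busy when a block begins is replaced by an idle fictitious copy for that whole block. Availability of slow channels is defined below.

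The launched pooled mass is at most $M+WR\Theta\gamma\le2M$. By Lemma 4, conditionally on the past, each simulated block is within $\zeta^2$ of the block problem. The idle instants cost at most $C\zeta$ per slot. It remains to show that fictitious launches have mass at most $C\zeta$ per slot.

*Channels busy at the start.* After the idle period, a medium channel is still busy with probability at most $C\mu/W_0$. The medium channels have total mass at most $C\mu$, and each launches at most $WR$ times per block. The expected fictitious mass is at most $C\mu^2WR/W_0\le C\zeta W$ per block.

*Shortages in medium pools.* The busy mass of pool $\theta$ before round $r$ is at most
$$\sum_{r'<r}\big(v_\theta(r')+\gamma\big)\big(\psi_\theta(i_r-i_{r'})+\xi\big)+|X_{\theta,r}|,$$
with $X_{\theta,r}$ as in (17) and $\mathbb EX_{\theta,r}^2\le2\gamma M$. By (12), the expected fictitious mass in that round is at most
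$$\xi'+\xi\,\mathbb EV_\theta+CW\gamma+\sqrt{2\gamma M}.$$
Summing over pools and rounds gives at most $\zeta$ when $\xi$ and $\gamma$ are small.

*Slow pools.* Group $G$ blocks and their idle periods into a *frame* of length $T_0=G(W+W_0)$. A slow channel is *offered* in certain frames. It is available only in those frames, and carries at most one packet in each.

After a frame in which it was offered, the channel is withheld for $\lceil j/T_0\rceil$ frames and then offered again. Here $j$ is the duration of the packet it carried, or an independent sample from its duration law if it carried none. This rule is causal, and an offered channel is always idle.

The offer times of different channels are independent renewal processes, whatever the strategy does. Start them in stationarity. The mean cycle length of channel $k$, in frames, lies between $\hat m_k/T_0$ and $2+\hat m_k/T_0$. Take $\mu^+\ge2T_0/\zeta$. The mass $O_\theta$ offered in a frame then satisfies
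$$\mathbb EO_\theta\ge(1-\zeta)T_0\rho_\theta,\qquad\operatorname{Var}O_\theta\le T_0\rho_\theta\le CT_0 .$$

Let $U_\theta$ be the mass launched from pool $\theta$ in the frame, including fictitious launches. Its fictitious part is $(U_\theta-O_\theta)^+$. By (13) and Lemma 4, every block satisfies
$$\sum_{\theta\text{ slow}}\big(\mathbb E[V_\theta\mid\text{past}]-W\rho_\theta\big)^+\le5\zeta W .$$
Over $G$ blocks, the deviations of $V_\theta$ from these conditional means form a martingale with variance at most $GM^2$. If $\Theta'$ bounds the number of slow pools, then
$$\sum_{\theta\text{ slow}}\mathbb E(U_\theta-O_\theta)^+\le C\zeta T_0+GWR\Theta\gamma+\Theta'\big(M\sqrt G+\sqrt{CT_0}\big).$$
For small $\gamma$ and then large $G$, this is at most $C\zeta T_0$.

A fictitious launch is useful with probability at most twice its mass. The losses therefore add at most $C\zeta$ to the average cost, which proves the lemma. ∎
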